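\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathsf{e}}

\begin{document}
\title[Additive bases in bounded rank]{Additive bases of elementary abelian groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $r$ there is a constant $C(r)$ such that, for every prime $p$, the union of any $p+C(r)$ bases of $C_p^r$ is an additive basis. The conjectured number of bases is $p$, and the previous bound was $2p-2$. Moreover, we determine up to a bounded error the maximal length of a sequence over $C_p^r$ with an aperiodic set of subsums, and we prove a corresponding inverse theorem.
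\end{abstract}

\maketitle

\section{Introduction}

A classical problem on subsequence sums asks how many bases of $C_p^r$, for $p$ a prime, one has to put together in order to obtain every element of the group as a subsum. We write $\mathsf{c}(p,r)$ for the least integer $t$ such that any $t$ bases suffice. Motivated by flows in graphs, Jaeger, Linial, Payan and Tarsi \cite{JLPT} conjectured that $\mathsf{c}(p,r)$ is bounded in terms of $p$. The sharp form of their conjecture predicts that $p$ bases are always enough.

A companion problem is to find the maximal length $\lambda(G)$ of a sequence of non-zero elements of a finite abelian group $G$ whose set of subsums has no non-zero period.

Both problems are understood for $r \le 2$. In higher rank, the boundedness of $\mathsf{c}(p,r)$ remained open for more than thirty years, until Keevash \cite{Keevash} proved that $\mathsf{c}(p,r) \le 2p-2$. This leaves a gap of a factor two, and the sharp form of the conjecture is still open.

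Here we close this gap, in every fixed rank, up to an additive constant. We prove that
\[
\mathsf{c}(p,r) = p + O_r(1) \quad \text{ and } \quad \lambda(C_p^r) = rp + O_r(1).
\]
We do not obtain the exact value $p$, and our constants are not explicit. Both estimates follow from an inverse theorem, which describes sequences that narrowly fail to be additive bases, with an error term proportional to their deficiency rather than to $p$. Precise statements, and a comparison with earlier work, are given in Section \ref{sec_nr}.

\section{Preliminaries}
\label{sec_prel}

Throughout, $p$ is a prime and $G = C_p^r$ is regarded as a vector space over $\F_p$. A \emph{sequence} over $G$ is a finite unordered list of elements of $G$, with repetitions allowed, and it is written multiplicatively. We write $|S|$ for the length of $S$, $T \mid S$ if $T$ is a subsequence of $S$, and $ST^{-1}$ for the sequence of the remaining terms. The set of the sums of all subsequences of $S$, the empty one included, is denoted by $\Sigma_0(S)$. Thus $\Sigma_0(ST) = \Sigma_0(S) + \Sigma_0(T)$.

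We say that $S$ is an \emph{additive basis} of $G$ if $\Sigma_0(S) = G$. We say that $S$ is \emph{aperiodic} if its terms are non-zero and $g + \Sigma_0(S) \neq \Sigma_0(S)$ for each $g \neq 0$. When an aperiodic sequence is built up term by term, each term enlarges the set of subsums. Hence $\lambda(G) < |G|$.

For a subspace $K$ of $G$, let $S_K$ be the subsequence of the terms of $S$ lying in $K$. The \emph{excess} of $S$ at $K$ is
\[
\ex_S(K) = |S| - |S_K| - p \codim K.
\]
If $K \subseteq W$ are subspaces and $S_W$ is regarded as a sequence over $W$, then
\begin{equation}
\label{eq_add}
\ex_S(K) = \ex_S(W) + \ex_{S_W}(K).
\end{equation}

\medskip
We now state the sharp form of the additive basis conjecture (see \cite{JLPT,ALM}).

\begin{conjecture}
\label{conj}
For every prime $p$ and every $r \ge 1$, one has $\mathsf{c}(p,r) \le p$.
\end{conjecture}

For $p$ odd and $r \ge 2$ one has $\mathsf{c}(p,r) \ge p$. Indeed, if $e_1, \dots, e_r$ is a basis, then the well-known example
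\begin{equation}
\label{eq_ex}
e_1^{p-2} e_2^{p-2} (e_2+e_1)(e_2-e_1)\, e_3^{p-1} \cdots e_r^{p-1}
\end{equation}
consists of $p-1$ bases and does not have $-e_1$ as a subsum. Conjecture \ref{conj} follows from the Cauchy--Davenport theorem for $r=1$ and from a theorem of Peng \cite{Peng} for $r=2$. Alon, Linial and Meshulam \cite{ALM} proved that $\mathsf{c}(p,r) = O(p \log r)$ for $r \ge 2$. Nagy, Pach and Tomon \cite{NPT} showed, for $p \ge 5$, that $p$ bases suffice if the coefficients $0$ and $1$ are replaced by a suitable set of $O(\log p)$ coefficients. The bound $\mathsf{c}(p,r) \le 2p-2$ is \cite[Theorem 1.1]{Keevash}. Our proofs use none of these results.

\medskip
We do use the following covering theorem for zonotopes, due to Gao, Geroldinger, Wang and Zeng \cite[Lemma 4.3]{GGWZ}.

\begin{theorem}
\label{covering}
Let $\Gamma$ be a lattice of full rank in $\R^r$, let $v_1, \dots, v_m \in \Gamma$, and let $x_1, \dots, x_m$ be non-negative real numbers. If
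\[
\sum_{v_i \notin U} x_i > \codim U
\]
for every proper subspace $U$ of $\R^r$, then $\Gamma + \sum_{i=1}^m [0,x_i]v_i = \R^r$.
\end{theorem}

Here and below, intervals are intervals of real numbers. We call $x_i$ the \emph{weight} of $v_i$.

\medskip
Our argument compares quantities of many different orders of magnitude, and so we carry out its main part in an ultrapower with respect to a non-principal ultrafilter on $\mathbb{N}$. We only need transfer, overspill and countable saturation; see \cite{Goldblatt}. In that setting $p$ is an infinite prime, the rank $r$ is standard, and all sequences and $\F_p$-subspaces are internal. The words \emph{finite} and \emph{countable}, as well as the symbol $\Q$, keep their standard meaning.

For $b > 0$ we write $a \le O(b)$ if $a \le Cb$ for some standard $C$, and $a \gg b$ otherwise. We write $a \gtrsim b$ if $a \ge \delta b$ for some standard $\delta > 0$, and $a = o(b)$ if $|a| \le \delta b$ for all standard $\delta > 0$. A non-empty internal family of subspaces contains one of least excess. Therefore, a lower bound of this kind that holds for the excess at each member of the family holds uniformly.

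Let $X$ be a countable set and $j$ an infinite number. We say that \emph{all but $o(j)$ terms} of a sequence lie in $X$ if, for each standard $\varepsilon > 0$, some finite subset of $X$ contains all but at most $\varepsilon j$ of the terms. By saturation, this fails if and only if there is a subsequence of length $\gtrsim j$ with no term in $X$.

\section{New results}
\label{sec_nr}

Our first result is a Hall-type criterion for being an additive basis.

\begin{theorem}
\label{criterion}
For every $r \ge 1$ there is a positive integer $C(r)$ with the following property. Let $p$ be a prime and let $S$ be a sequence over $C_p^r$ such that $\ex_S(K) \ge C(r)$ for every proper subspace $K$. Then $S$ is an additive basis of $C_p^r$.
\end{theorem}

Since a basis has at least $\codim K$ elements outside $K$, we get Conjecture \ref{conj} up to a constant depending only on the rank.

\begin{corollary}
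\label{bases}
For every prime $p$ and every $r \ge 1$, one has $\mathsf{c}(p,r) \le p + C(r)$.
\end{corollary}

This improves on the bound of Keevash as soon as $p$ is large in terms of $r$. Unlike that bound, it is not uniform in $r$. For aperiodic sequences we obtain the following.

\begin{theorem}
\label{aperiodic}
For every $r \ge 1$ there is a constant $C'(r)$ such that, for every odd prime $p$,
\[
rp - 2 \le \lambda(C_p^r) \le rp + C'(r).
\]
\end{theorem}

These results are deduced from an inverse theorem.

\begin{theorem}
\label{inverse}
For all $r, A \ge 1$ and $0 < \varepsilon \le 1$ there is a positive integer $L$ with the following property. Let $p$ be a prime, let $1 \le J \le p/L$, and let $S$ be a sequence over $C_p^r$ of length at most $Ap$ such that $\ex_S(K) \ge -J$ for every proper subspace $K$. If $S$ is not an additive basis, then there is an epimorphism $\varphi \colon C_p^r \to \F_p^s$, with $s \ge 1$, such that
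\begin{enumerate}
\item $\ex_S(\ker \varphi) \le \varepsilon J + L$, and
\item for all but at most $\varepsilon J + L$ terms $g$ of $S$, the coordinates of $\varphi(g)$ are residues of integers of absolute value at most $L$.
\end{enumerate}
\end{theorem}

It is known that a long sequence which is not an additive basis must be structured. See Alon and Dubiner \cite{AD}, Nguyen and Vu \cite{NV} and Zakharov \cite{Zakharov}. The closest predecessor of Theorem \ref{inverse} is in \cite[Section 4]{GGWZ}: a zero-sumfree sequence over $C_n^r$ of length $rn - o(n)$ has a projection under which all but $o(n)$ of its terms fall into a bounded set. A description with $o(p)$ exceptional terms can be combined with Theorem \ref{covering} only after these terms have been discarded, and this costs $o(p)$ in the excess. In Theorem \ref{inverse} the number of exceptional terms is bounded whenever $J$ is.

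Our approach is to show that exceptional terms are worth more than ordinary ones. If they stay exceptional modulo every subspace of small excess, this is a geometric fact, for which we use Lemmas \ref{trade} and \ref{spread}. Otherwise they become ordinary modulo some subspace $W$ of small excess, and we apply the inductive method to $W$ and $G/W$. A small number of terms is then combined into exceptional elements of $W$, while the remaining terms still form an additive basis of $G/W$.

\section{Auxiliary results}

We begin with two lemmas on rational vectors, which do not involve the ultrapower. A vector of $\Q^r$ has \emph{height at most $L$} if its coordinates are fractions whose numerators and denominators have absolute value at most $L$. The first lemma is the usual rounding argument.

\begin{lemma}
\label{rounding}
Let $r \ge 1$. For each $L \ge 1$ there is a number $\rho(L)$ with the following property. Let $S$ be a sequence of vectors of $\Q^r$ of height at most $L$, in which $v$ occurs $m_v$ times. Then there are weights $0 \le x_v \le m_v$ with $\sum_v (m_v - x_v) \le \rho(L)$ such that $\Sigma_0(S)$ contains a translate of $Z \cap \Gamma$, where
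\[
Z = \sum_v [0,x_v]v \quad \text{ and } \quad \Gamma = \sum_{x_v > 0} \Z v.
\]
\end{lemma}

\begin{proof}
There are finitely many sets $F$ of vectors of height at most $L$, and for each of them $\sum_{v \in F}[0,1]v$ contains finitely many points of $\sum_{v \in F} \Z v$. So there is an integer $b$ such that each of these points is an integral combination of the corresponding set $F$ with coefficients in $[-b,b]$.

Put $x_v = \max\{m_v - 2b, 0\}$ and $F = \{v \colon x_v > 0\}$. Let $z = \sum_{v \in F} y_v v \in \Gamma$ with $0 \le y_v \le x_v$. Applying the above to $z - \sum_{v \in F} \lfloor y_v \rfloor v$, we write $z$ as an integral combination of $F$ with coefficients in $[-b, x_v + b]$. Hence $z + b\sum_{v \in F} v \in \Sigma_0(S)$.
\end{proof}

The second lemma allows us to exchange a vector of large height for a long segment.

\begin{lemma}
\label{trade}
Let $\pi$ be an integral $s \times r$ matrix and $Q$ a positive integer. There is a finite set $F \subseteq \Q^s$ such that for each $v \in \Q^r$ with $\pi(v) \notin F$ there is some $u \in \Z^r + \Z v$ with
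\[
\pi(u) \neq 0 \quad \text{ and } \quad [0,Q]u \subseteq [0,1]v + [-1,1]^r.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem on simultaneous approximation, there are integers $1 \le k_1, k_2 \le Q^r$ and vectors $u_1, z \in \Z^r$ such that
\[
\| k_1 Q^{-r-1} v - u_1 \|_{\infty} \le 1/Q \quad \text{ and } \quad \| k_2 v - z \|_{\infty} \le 1/Q.
\]
Put $u_2 = k_2 v - z$. Then $0$, $Qu_1$ and $Qu_2$ belong to the convex set $[0,1]v + [-1,1]^r$. If $\pi(u_1) = 0$, then $\pi(v) \in Q^r \pi([-1,1]^r)$. If $\pi(u_2) = 0$, then $k_2 \pi(v) \in \Z^s$. Only finitely many values of $\pi(v)$ satisfy both conditions.
\end{proof}

For the rest of this section $p$ is an infinite prime. The field $\F_p$ then contains $\Q$. By a \emph{rational form} of a vector space over $\F_p$ we mean the $\Q$-span of one of its bases; it is a countable set. An element is \emph{frequent} in a sequence $X$ if it occurs $\gtrsim |X|$ times. A sequence has at most countably many frequent elements.

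We call $S$ \emph{balanced} if $|S| \le O(p)$ and $\ex_S(K) \ge -o(p)$ for every proper subspace $K$. In that case at least $p - o(p)$ terms lie outside each hyperplane. A proper subspace $K$ is \emph{critical} if $\ex_S(K) = o(p)$. For an infinite $j \le p$, a subspace $K$ is \emph{$j$-tame} if all but $o(j)$ terms of $S$ lie, modulo $K$, in some rational form of $G/K$. We say \emph{tame} instead of $p$-tame.

\begin{lemma}
\label{tame}
Let $S$ be a balanced sequence over $G$.
\begin{enumerate}
\item If $K$ is tame, then the rational form in the definition is unique. We denote it by $V_K$. It is spanned over $\Q$ by a basis of $G/K$ whose elements are frequent in the image of $S$.
\item If $K$ is tame and $K' \supseteq K$ is critical, then $K'/K$ is spanned by elements of $V_K$. In particular, $K'$ is tame and $V_{K'}$ is the image of $V_K$.
\item Only finitely many subspaces are both tame and critical.
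\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be tame, with rational form $V$, and choose a finite set $F \subseteq V$ containing the images of all but $p/2$ terms.

\medskip
\noindent
(1). The elements of $F$ that are not frequent account for $o(p)$ terms. As $S$ is balanced, the frequent ones lie in no hyperplane of $G/K$, and so they include a basis. A rational form containing all but $o(p)$ terms contains this basis, and hence equals its $\Q$-span.

\medskip
\noindent
(2). Let $K''/K$ be the span of $F \cap (K'/K)$. If $K'' \neq K'$, then $\ex_S(K'') \le \ex_S(K') + p/2 - p$, which is impossible since $S$ is balanced. So $K'/K$ is spanned by a subset of $F$. Extending a basis of $K'/K$ chosen in $F$ by further elements of $V_K$, we see that the image of $V_K$ is a rational form of $G/K'$.

\medskip
\noindent
(3). A subspace is tame if and only if its annihilator is spanned by linear forms that take values in $\Q$ on all but $o(p)$ terms. Thus the intersection of two tame subspaces is tame, and there is a least tame subspace $K$. By the proof of (2), only finitely many critical subspaces contain $K$.
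\end{proof}

The next lemma provides the structure up to $o(p)$ terms. Its proof combines the expansion argument of Alon and Dubiner \cite{AD} with the Fourier-analytic argument of Bogolyubov (see \cite[Chapter 4]{TaoVu}).

\begin{lemma}
\label{line}
Let $S$ be a balanced sequence over $G$ for which $\{0\}$ is not tame. Then there is a subsequence $T \mid S$ with $|T| = o(p)$ such that $\Sigma_0(T)$ contains an affine line.
\end{lemma}

\begin{proof}
Assume the contrary. Considering a shortest subsequence whose subsums contain a line, if there is one, we find a standard $0 < \delta < 1/2$ such that no subsequence of length at most $\delta p$ has this property. Let $\varepsilon > 0$ be standard with $(3r+1)\varepsilon \le \delta$.

Let $B \subseteq G$ be non-empty with $|B| \le (p/2)^r$. By the Loomis--Whitney inequality, every basis contains an element $g$ such that $B$ meets at least $|B|^{1-1/r}$ lines of direction $g$. At most $|B|/p \le |B|^{1-1/r}/2$ of these lines are contained in $B$, whence
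\[
|B \cup (B+g)| \ge |B| + |B|^{1-1/r}/2.
\]
This raises $|B|^{1/r}$ by at least a positive constant depending only on $r$. As long as at most $\delta p$ terms have been used, the unused terms contain a basis. We thus find three disjoint subsequences of length at most $\varepsilon p$ whose sets of subsums $B_1, B_2, B_3$ have density at least $\alpha$ in $G$, for a standard $\alpha > 0$.

As long as some unused term enlarges $B_3$ by more than $|G|/(\varepsilon p)$ elements, we append it to the third subsequence. This happens at most $\varepsilon p$ times. Afterwards, every unused term $g$ satisfies
\begin{equation}
\label{eq_inv}
|(B_3 + g) \setminus B_3| \le |G|/(\varepsilon p).
\end{equation}

We normalize convolutions and Fourier coefficients by the uniform probability measure on $G$. Let $\Xi$ be the set of linear forms $\xi$ with $|\widehat{1_{B_3}}(\xi)| \ge \alpha^3/4$, and let $f = 1_{B_1} * 1_{B_2} * 1_{B_3}$. There is some $x$ with $f(x) \ge \alpha^3$. If all the forms in $\Xi$ vanish at $y$, then the Cauchy--Schwarz inequality and Parseval's identity give
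\[
|f(x+y) - f(x)| \le \frac{\alpha^3}{2} \sum_{\xi} |\widehat{1_{B_1}}(\xi)|\,|\widehat{1_{B_2}}(\xi)| \le \frac{\alpha^3}{2},
\]
so that $x + y \in B_1 + B_2 + B_3$. As this set contains no line, $\Xi$ contains $r$ independent forms.

For $\xi \in \Xi$ and an unused term $g$, \eqref{eq_inv} yields $|e^{2\pi i \xi(g)/p} - 1| \le 8/(\alpha^3 \varepsilon p)$. So $\xi(g)$ is the residue of an integer bounded by a standard constant. Hence all but $(3r+1)\varepsilon p$ terms lie in a finite subset of some rational form $V_{\varepsilon}$.

Using this for one value of $\varepsilon$, we see as in Lemma \ref{tame}(1) that the frequent elements of $S$ include a basis. For all sufficiently small $\varepsilon$, the form $V_{\varepsilon}$ contains this basis and so equals its $\Q$-span. Thus $\{0\}$ is tame, a contradiction.
\end{proof}

Finally, we show that the subsums of terms lying outside a rational form are widely scattered.

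\begin{lemma}
\label{spread}
Let $t$ be infinite with $t = o(p)$, and let $N$ be the (external) subgroup of $\F_p^s$ formed by the residues of the integer vectors of norm $O(t)$. Let $T$ be a sequence over $\F_p^s$ with $|T| \gtrsim t$ and with no term in $\Q^s$. Then $\Sigma_0(T)$ meets infinitely many cosets of $N$.
\end{lemma}

\begin{proof}
Assume that it meets only finitely many. By saturation, $\Sigma_0(T)$ is covered by finitely many boxes of side $O(t)$. Passing to a subsequence of length $\gtrsim t$, we may assume that all terms lie in one coset of $N$. The positive standard multiples of this coset all meet $\Sigma_0(T)$, so it has finite order $m$.

For each term $g$, the element $mg$ is therefore the residue of an integer vector $a_g$ of norm $O(t)$. This vector is not standard, because $g \notin \Q^s$. Passing to a further subsequence of length $\gtrsim t$, we may assume that one fixed coordinate of $a_g$ is infinite and of the same sign for all $g$, say positive.

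The partial sums of these coordinates increase, by steps of size $O(t)$, up to a value $\tau \gg t$. Put $\theta = (t \min\{\tau, p\})^{1/2}$, so that $\theta \gg t$ and $\theta = o(\min\{\tau,p\})$. For each standard $i \ge 1$ some partial sum is within $O(t)$ of $i\theta$. The corresponding elements of $\{mx \colon x \in \Sigma_0(T)\}$ lie in distinct cosets of $N$, a contradiction.
\end{proof}

\section{Proofs of the main results}

We first prove the form that Theorem \ref{inverse} takes in the ultrapower. The three theorems will then follow quickly.

\begin{proposition}
\label{main}
Let $p$ be an infinite prime, and let $J$ be infinite with $J = o(p)$. Let $S$ be a sequence over $G = C_p^r$ with $|S| \le O(p)$. Suppose that for every proper subspace $K$
\begin{enumerate}
\item[(a)] $\ex_S(K) \ge -O(J)$, and
\item[(b)] if $K$ is $J$-tame, then $\ex_S(K) \gtrsim J$.
\end{enumerate}
Then $S$ is an additive basis of $G$.
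\end{proposition}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial. By (a), the sequence $S$ is balanced. For $R \mid S$ of infinite length, we call a subspace $K$ \emph{$R$-tame} if it is tame and all but $o(|R|)$ terms of $R$ lie, modulo $K$, in $V_K$. The inductive method enters through the following assertion.

\begin{itemize}
\item[\textbf{A}.] Let $R \mid S$ with $|R| \gtrsim J$. Suppose that $\{0\}$ is not $R$-tame, and that some critical $R$-tame subspace has excess at most $O(|R|)$. Then $S$ is an additive basis.
\end{itemize}

By Lemma \ref{tame}(3), there are finitely many critical $R$-tame subspaces $K$. Let $j$ be the least value of $\max\{\ex_S(K), J\}$ among them. Then $J \le j \le O(|R|)$ and $j = o(p)$. Choose $W$ minimal among the proper $R$-tame subspaces with $\ex_S(W) \le O(j)$. By assumption, $W \neq \{0\}$.

\medskip
We first treat the quotient $G/W$. We claim that there is a standard $\delta > 0$ such that, after the removal of any $\delta j$ terms or fewer, the image of $S$ is still an additive basis of $G/W$. By Lemma \ref{tame}(2), every critical $K \supseteq W$ is $R$-tame. The other proper subspaces $K \supseteq W$ have excess $\gtrsim p$.

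If $j > J$, then $\ex_S(K) \ge j$ for every proper $K \supseteq W$. So we can take $\delta = 1/2$ and apply the induction hypothesis with parameter $j$. If $j = J$, then by (b) there is a standard $\delta > 0$ such that, for each of the finitely many critical $K \supseteq W$, either $\ex_S(K) \ge 2\delta J$ or at least $2\delta J$ terms lie outside $V_K$ modulo $K$. Thus (a) and (b) hold in $G/W$ after the removal of at most $\delta J$ terms, and the induction hypothesis applies again.

\medskip
We now turn to $W$. By \eqref{eq_add}, we have $\ex_{S_W}(K) \ge -O(j)$ for all $K \subsetneq W$, so $S_W$ is balanced. Let $\mathcal{K}$ be the set of the subspaces $K \subsetneq W$ that are tame for $S_W$ and satisfy $\ex_{S_W}(K) \le O(j)$. It is finite by Lemma \ref{tame}(3).

Fix $K \in \mathcal{K}$, and let $V'$ be the rational form of $W/K$ associated with $S_W$. By \eqref{eq_add} we have $\ex_S(K) \le O(j)$, so the minimality of $W$ shows that $K$ is not $R$-tame. We claim that $S$ has $\gtrsim j$ disjoint subsequences, of the same standard length, each of which has a signed sum that lies in $W$ and whose class modulo $K$ is not in $V'$. To see this, we work modulo $K$ and distinguish two cases.

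Suppose that for $X = S$ or $X = R$ there is a subsequence $Y \mid X$, with $|Y| \gtrsim |X|$, none of whose terms is frequent in $X$. Since $W$ is $R$-tame, we may assume that $Y$ lies in one coset of $W$. Each element occurs $o(|Y|)$ times in $Y$. So, for any finite $F \subseteq V'$, we can greedily form at least $|Y|/3$ disjoint pairs of terms whose differences are not in $F$. By saturation, the same is true with $V'$ in place of $F$. These pairs are as required.

Otherwise, for both $X = S$ and $X = R$, all but $o(|X|)$ terms of $X$ are frequent in $X$. The frequent elements of $S$ then span $G/K$, and we choose $g_1, \dots, g_s$ among them whose images form a basis of $G/W$. These images span $V_W$ over $\Q$, and $V' + \sum_{i} \Q g_i$ is a rational form of $G/K$. Since $K$ is not $R$-tame, some element $g$ that is frequent in $S$ or in $R$ lies outside this form. As $W$ is $R$-tame, the image of $g$ in $G/W$ belongs to $V_W$. So there are standard integers $m \ge 1$ and $a_1, \dots, a_s$ such that
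\[
mg - a_1g_1 - \dots - a_sg_s \in (W/K) \setminus V'.
\]
Each of $g, g_1, \dots, g_s$ occurs $\gtrsim j$ times, and the claim follows in this case too.

\medskip
Decreasing the implied constants, we can choose these subsequences for all $K \in \mathcal{K}$ at once, so that they are disjoint and have total length at most $\delta j$. Let $S'$ be the sequence over $W$ formed by their signed sums and by the terms of $S_W$ that have not been used. If $U$ has a signed sum $w$, then $\Sigma_0(U)$ contains a translate of $\{0,w\}$. So the subsums of the terms of $S$ involved in $S'$ contain a translate of $\Sigma_0(S')$.

The sequence $S'$ differs from $S_W$ in $O(j)$ terms, and hence satisfies (a) with parameter $j$. Let $K \subsetneq W$ be $j$-tame for $S'$. Then $K$ is tame for $S_W$, with the same rational form, and $K \notin \mathcal{K}$ by construction. Hence $\ex_{S'}(K) \gg j$, and (b) holds as well. By the induction hypothesis, $\Sigma_0(S') = W$. Since the terms not involved in $S'$ yield an additive basis of $G/W$, we have proved \textbf{A}.

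\medskip
Next, suppose that $\{0\}$ is not tame. If some critical subspace is tame, we apply \textbf{A} with $R = S$. Otherwise every proper tame subspace has excess $\gtrsim p$. By Lemma \ref{line}, there is some $T \mid S$ with $|T| = o(p)$ such that $\Sigma_0(T)$ contains a coset of a one-dimensional subspace $H$. The image of $ST^{-1}$ in $G/H$ satisfies (a) and (b) with parameter $J + |T|$. So it is an additive basis of $G/H$, and we are done.

\medskip
From now on we assume that $\{0\}$ is tame. We identify $G$ with $\F_p^r$ by means of a basis $e_1, \dots, e_r$ of frequent elements, so that $V_{\{0\}} = \Q^r$. By Lemma \ref{tame}, there are finitely many critical subspaces. Each of them, say $K$ of codimension $s$, is the kernel modulo $p$ of a standard integral $s \times r$ matrix $\pi_K$. A term $g$ lies in $V_K$ modulo $K$ if and only if $\pi_K(g) \in \Q^s$.

For $1 \le L < p$, let $R_L$ consist of the terms of $S$ that are not residues of vectors of height at most $L$. We lift the other terms to such vectors, lifting $e_i$ to the $i$-th unit vector, and apply Lemma \ref{rounding}. This gives weights $x_v$, a zonotope $Z_L$ and a lattice $\Gamma_L$. We only use values of $L$ with $\rho(L) = o(p)$. Then each $e_i$ has weight $\gtrsim p$, and reduction modulo $p$ identifies $\Gamma_L / p\Gamma_L$ with $G$. Thus $S$ is an additive basis as soon as $Z_L + p\Gamma_L$ is the whole real space.

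The points of $\Gamma_L$ in a real subspace of dimension $d$ reduce into a subspace of $G$ of dimension at most $d$. So Theorem \ref{covering} gives the following.

\begin{itemize}
\item[\textbf{B}.] Let vectors $u \in \Gamma_L$ have weights $y_u \ge 0$. Suppose that, for each proper subspace $K$ of $G$, those with residue outside $K$ have total weight greater than $p \codim K$. Then $p\Gamma_L + \sum_u [0,y_u]u$ is the whole real space.
\end{itemize}

If $\{0\}$ is $J$-tame, then so is every critical subspace. By (b), there is then a standard $\delta > 0$ such that $\ex_S(K) \ge \delta J$ for all proper $K$. We choose a standard $L$ with $|R_L| \le \delta J/2$, and conclude by applying \textbf{B} to the weights $x_v$.

Hence we may assume that $|R_L| \ge \delta J$ for some standard $\delta > 0$ and all standard $L$. We choose a subsequence $R$ according to the following two cases.

\medskip
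\noindent
\textbf{Case 1.} For some standard $L$, the sequence $R_L$ has a subsequence of length $\gtrsim |R_L|$ with no term in $\Q^r$. We put $R = R_L$.

\medskip
\noindent
\textbf{Case 2.} There is no such $L$. Then for each standard $L$ there is a standard $L' > L$ with
\begin{equation}
\label{eq_levels}
|R_L| \ge \delta J, \qquad |R_{L'}| \le |R_L|/L, \qquad \rho(L') \le J/L, \qquad L' \le \log p.
\end{equation}
By overspill, \eqref{eq_levels} also holds for some infinite $L < L'$. We put $R = R_L$ for this $L$. No term of $R$ lies in $\Q^r$.

\medskip
In both cases $\{0\}$ is not $R$-tame and $t = |R| \gtrsim J$. Moreover, $t = o(p)$ since $\{0\}$ is tame. Let $\mathcal{T}$ be the finite set of the proper subspaces $K$ with $\ex_S(K) \le O(t)$. By \textbf{A}, we may assume that no $K \in \mathcal{T}$ is $R$-tame. Thus $R$ has disjoint subsequences $R^K$, for $K \in \mathcal{T}$, such that $|R^K| \gtrsim t$ and $\pi_K(g) \notin \Q^{\codim K}$ for each term $g$ of $R^K$.

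\medskip
We complete the proof in Case 1. Here $\Gamma_L$ is a standard lattice, and $Z_L$ has diameter $O(p)$ and finitely many facets, with standard rational normals. Let $\Pi$ be the parallelepiped spanned by $p$ times a standard basis of $\Gamma_L$. It meets finitely many translates of $Z_L$ by vectors of $p\Gamma_L$. The hyperplanes bounding $\Pi$ and these translates divide $\Pi \setminus (Z_L + p\Gamma_L)$ into finitely many relatively open polytopes. The edges of their closures are parallel to standard vectors of $\Gamma_L$.

Let $P$ be one of these polytopes, and let $u_1, \dots, u_k \in \Gamma_L$, with $k \ge 0$, be standard vectors giving the directions of its edges of length $\gg t$. The closure of $P$ contains the Minkowski average of these edges. So $P$ contains a set $y - \sum_{i} [0,\tau]u_i$ with $\tau \gg t$, and then
\[
y \notin p\Gamma_L + Z_L + \sum_{i=1}^k [0,\tau]u_i.
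\]
By \textbf{B}, there is a proper subspace $K$ such that
\[
\ex_S(K) - t - \rho(L) + \tau\,|\{i \colon u_i \notin K\}| \le 0.
\]
It follows that $K \in \mathcal{T}$ and, by (a), that $K$ contains the residues of all the $u_i$. As these vectors are standard, $\pi_K(u_i) = 0$. All other edges have length $O(t)$, so $\pi_K(P)$ has diameter $O(t)$.

Multiplying the matrices $\pi_K$ by a standard integer, we may assume that they are integral on $\Gamma_L$. Let $N_K$ be the subgroup of those $x \in G$ for which $\pi_K(x)$ is the residue of an integer vector of norm $O(t)$. We have shown that $G \setminus \Sigma_0(SR^{-1})$ is covered by finitely many cosets of the groups $N_K$ with $K \in \mathcal{T}$, say by fewer than $M$ cosets.

By Lemma \ref{spread}, each $\Sigma_0(R^K)$ contains a set $X_K$ of $M$ elements that are distinct modulo $N_K$. Let $x \in G$, and choose $x_K \in X_K$ independently and uniformly at random. The element $x - \sum_K x_K$ lies in any given one of our cosets with probability at most $1/M$. So for some choice it belongs to $\Sigma_0(SR^{-1})$, and therefore $x \in \Sigma_0(S)$.

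\medskip
It remains to complete the proof in Case 2, where we use $Z_{L'}$ and $\Gamma_{L'}$. For $K \in \mathcal{T}$, let $E_K$ be the set of the vectors of positive weight that lift terms of $R^K$. By \eqref{eq_levels}, each $E_K$ has total weight $\gtrsim t$. The union $E$ of these sets has total weight at most $t$.

For $v \in E_K$, the vector $\pi_K(v)$ is not standard. By Lemma \ref{trade} and overspill, there is an infinite $Q$ such that for all $K \in \mathcal{T}$ and $v \in E_K$ we can find $u = u_{K,v} \in \Gamma_{L'}$ with
\[
\pi_K(u) \neq 0 \quad \text{ and } \quad [0,Q]u \subseteq [0,1]v + [-1,1]^r,
\]
where $u$ is an integral combination of $v$ and the unit vectors. The coordinates of $u$ have absolute value at most $L'+1$ and a common denominator not exceeding $(L')^r$. Since $L' \le \log p$, the vector $\pi_K(u)$ remains non-zero modulo $p$. That is, the residue of $u$ is not in $K$.

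We now modify the weights. We delete the vectors of $E$, we lower the weight of each $e_i$ by $2t$, and we add each $u_{K,v}$ with weight $Qx_v/|\mathcal{T}|$. By the above inclusions, $Z_{L'}$ contains a translate of the new zonotope. For every proper subspace $K$, the new weight outside $K$ is at least $p \codim K + \ex_S(K) - O(t)$. For $K \notin \mathcal{T}$ this exceeds $p \codim K$. For $K \in \mathcal{T}$ the vectors $u_{K,v}$ contribute an additional weight $\gtrsim Qt \gg t$, so by (a) the total again exceeds $p \codim K$. By \textbf{B}, the set $Z_{L'} + p\Gamma_{L'}$ is the whole real space, and $S$ is an additive basis.
\end{proof}

We now return to ordinary primes.

\begin{proof}[Proof of Theorem \ref{inverse}]
Suppose that for some $r$, $A$ and $\varepsilon$ there is a counterexample for every $L$. Their ultraproduct is a counterexample $(p, J, S)$ with $L$ infinite. Since $1 \le J \le p/L$, the prime $p$ is infinite, and $J' = J + \sqrt{L}$ is infinite with $J' = o(p)$.

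The sequence $S$ satisfies condition (a) of Proposition \ref{main} with parameter $J'$, and it is not an additive basis. So (b) fails, and there is a proper $J'$-tame subspace $K$ with $\ex_S(K) \le \varepsilon J' \le \varepsilon J + L$. All but $\varepsilon J'$ terms lie, modulo $K$, in a finite subset of $V_K$. Taking coordinates with respect to a basis of $V_K$ and clearing denominators, we get an epimorphism $\varphi$ with kernel $K$ under which these terms have standard integer coordinates. It satisfies (1) and (2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $L$ be given by Theorem \ref{inverse} for $A = r(r+1)$ and $\varepsilon = 1$. We put $C_0 = L+2$ and $C(r) = C_0^r$. Assume that $S$ satisfies the hypothesis and is not an additive basis.

If $p < C_0$, let $K$ be the stabilizer of $\Sigma_0(S)$, which is a proper subspace. The terms outside $K$ yield an aperiodic sequence over $G/K$. So there are fewer than $p^r < C(r)$ of them, contrary to the hypothesis.

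If $p \ge C_0$, let $T \mid S$ be minimal such that $\ex_T(K) \ge C_0$ for all proper $K$. Every term of $T$ lies outside some $K$ with $\ex_T(K) = C_0$. The intersection of these subspaces is already the intersection of at most $r$ of them, whence $|T| \le r(rp + C_0) \le Ap$. Theorem \ref{inverse} with $J = 1$ now gives a proper subspace $K$ with $\ex_T(K) \le 1 + L < C_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aperiodic}]
For the lower bound we extend the example \eqref{eq_ex}. Let $e_1, \dots, e_r$ be a basis and let
\[
S = e_1^{p-2} \prod_{i=2}^r \bigl( e_i^{p-2} (e_i + e_1)(e_i - e_1) \bigr),
\]
so that $|S| = rp-2$. A subsequence with sum in $\langle e_1 \rangle$ contains all or none of the terms of each factor of the product, and these factors have sum $0$. Thus the only element of $\langle e_1 \rangle$ that is not a subsum is $-e_1$.

Now let $x$ have $i$-th coordinate $a$, where $i \ge 2$ and $1 \le a \le p-1$. We can obtain this coordinate from $a-1$ copies of $e_i$ together with either of the terms $e_i \pm e_1$. Fix a choice in the other factors giving the remaining coordinates of index at least $2$. As $p$ is odd, we get two different first coordinates, and at least one of them can be adjusted by means of $e_1^{p-2}$. Hence $\Sigma_0(S) = G \setminus \{-e_1\}$, and $S$ is aperiodic.

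\medskip
For the upper bound, let $C = \max\{C(1), \dots, C(r)\}$, and let $S$ be a sequence of at least $r(p+C)$ non-zero elements. Choose a minimal non-zero subspace $H$ with $|S_H| \ge (p+C)\dim H$. For each $K \subsetneq H$ we have $|S_K| \le (p+C) \dim K$, so that $\ex_{S_H}(K) \ge C$. By Theorem \ref{criterion}, we have $\Sigma_0(S_H) = H$. Therefore $\Sigma_0(S)$ is a union of cosets of $H$, and $S$ is not aperiodic. So we can take $C'(r) = rC$.
\end{proof}

\end{document}
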